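# The transfer matrix of four-dimensional causal dynamical triangulations from minimal necks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of four-dimensional causal dynamical triangulations (CDT) are well described by an effective transfer matrix labelled only by the spatial volume. We derive such a matrix from the sum over triangulations. Assuming only the exponential bound that the model needs in order to exist, we prove that for large $\kappa_0$ and $\kappa_0+6\Delta$ it equals $a(NN')^{-1/4}e^{-\lambda(N+N')/2}$. The relative error is $O(1/N)$ per slice, for every time period. In this region the large fixed-volume blocks of the microscopic transfer matrix are asymptotically of rank one, and the critical cosmological constant has a convergent expansion. Outside it we bound the effective Newton constant $\Gamma$ from below. When the region is left by increasing the weight of the $\{3,2\}$ simplices, and the free energy stays finite, the transition has no latent heat. On the far side $\Gamma$ diverges at least as the inverse square of the distance to the transition.

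## 1. Introduction

In imaginary time, the CDT path integral is a sum over layered simplicial manifolds. The ensemble is defined as follows.

- A *slab* is a simplicial triangulation of $S^3\times[0,1]$ with all vertices on the boundary. A simplex whose vertices lie in one boundary component must lie in that component. The two components are called *slices*.
- Each tetrahedron of a slice spans a four-simplex with one vertex of the other slice, its *apex*. The remaining four-simplices, of types $\{3,2\}$ and $\{2,3\}$, are called *mixed*.
- A *history* of period $T\ge2$ is a cyclic sequence of $T$ slabs glued along their slices. Slice $t$ has $N_t$ tetrahedra.

With the action of [1], a history with $N_0$ vertices and $k$ mixed simplices has weight $y^{N_0}w^kz^{N_1+\dots+N_T}$, divided by the order of its automorphism group. Here

$$y=e^{\kappa_0+6\Delta},\qquad w=e^{-(\kappa_4+\Delta)},\qquad z=e^{-2(\kappa_4+2\Delta)}.\tag{1}$$

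Let $Z_T(N_1,\dots,N_T)$ be the total weight at given volumes, with the powers of $z$ omitted. Let $Z_T(s)$ be its sum over $\sum_tN_t=s$. The critical surface is $z=z_c(y,w)$, the radius of convergence of $\sum_sZ_T(s)z^s$.

The main finding of [1, 2] is that the volume distribution in the de Sitter phase is described by a product $\prod_t\langle N_t|M|N_{t+1}\rangle$, with

$$-\log\langle N|M|N'\rangle\approx\frac{(N-N')^2}{\Gamma\,(N+N')}+U(N+N').\tag{2}$$

The present picture of the neighbouring phase A is the following.

- Its slices are expected to be branched polymers [4].
- Its effective Lagrangian has been fitted by $\mu(N^\alpha+N'^\alpha)$ plus a linear term, with $\alpha=0.50\pm0.01$ and no kinetic term [3].
- The A–C transition is classified as first order [5]. Nevertheless $\Gamma$ appears to diverge there, which makes it a candidate for an ultraviolet limit [6, 7].

These statements are numerical or conjectural, and $\kappa_4^c$ has not been known analytically [8]. To our knowledge, neither the factorization nor the form of $M$ has been derived in any phase of the four-dimensional model.

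We use one hypothesis.

**(H)** The number of simplicial 3-spheres with $N$ tetrahedra is at most exponential in $N$.

Its proof is an open problem [9]. It is taken for granted in [1], and without it product triangulations make the partition function diverge at all couplings. Durhuus and Jonsson proved that (H) implies an exponential bound on the number of slabs in terms of their four-simplices [10].

We first obtain an exact decomposition of the transfer matrix (Theorem 1). It yields the effective transfer matrix in phase A (Theorem 2), a bound on $\Gamma$ outside it (Theorem 3), and the behaviour at its boundary (Theorem 4). Hypothesis (H) enters only in Lemma 2 and Theorem 2(b).

Summing over outgrowths at minimal necks is an old method for random surfaces [11, 12], and its use to locate transitions parallels the core decompositions of planar maps [13]. The strategy of Section 2.3 is modelled on the reduction of coloured graphs to schemes by Gurau and Schaeffer [14].

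## 2. Combinatorial results

### 2.1 Minimal necks

Write $|S|$ for the number of tetrahedra of $S$. Let $\sigma$ be a set of four vertices of a simplicial 3-sphere $S$ whose four triangles belong to $S$. Then $\partial\sigma$ cuts $S$ into two balls, which we call *caps*. If $\sigma$ is not a tetrahedron of $S$, it is a *neck*. A cap consisting of one tetrahedron is *trivial*.

The vertices of a second such set $\sigma'$ are mutually adjacent, so $\partial\sigma'$ lies on one side of $\partial\sigma$. Hence:

**(L)** Two caps are nested, have disjoint interiors, or together cover $S$.

A cap can be *collapsed* to a tetrahedron. Conversely, any cap with labelled boundary vertices can be *substituted* for a tetrahedron. Labelled caps have no automorphisms. Their generating function is

$$B(z)=\sum_Dz^{|D|}y^{i(D)}=z+yz^4+\cdots,\tag{3}$$

where $i(D)$ counts interior vertices. Let $z_*(y)$ be its radius of convergence.

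A nontrivial cap is *prime* if it contains no other nontrivial cap. By (L), the maximal proper subcaps of a nontrivial cap partition it, and collapsing them leaves a prime cap. Therefore

$$z=\phi(B),\qquad \phi(b)=b-\Pi(b),\qquad \Pi(b)=\sum_{P\text{ prime}}b^{|P|}y^{i(P)}.\tag{4}$$

We call $y$ *polymeric* if $\Pi'(b_*)=1$ for some $b_*>0$ strictly inside the disc of convergence of $\Pi$. Since $i(P)\le|P|$, this is an open condition, and $b_*$ and $z_*=\phi(b_*)$ are analytic in $y$.

There are prime caps of sizes 4 and 8, the latter from the join of two 3-cycles, so (4) is aperiodic. The singular inversion theorem [15, Thm VI.6] then continues $B$ to a slightly larger disc, indented at $z_*$. Near $z_*$ the function $B$ is analytic in $u=\sqrt{1-z/z_*}$, with $B=b_*-u\sqrt{2z_*/\Pi''(b_*)}+\cdots$.

Fix $b_1>b_*$ and shrink these domains until $|B|\le b_1$. Cauchy's estimate bounds the Taylor remainders of $B^n$ in $u$ by a constant times $b_1^n$. The transfer theorem [15, Thm VI.3] gives, uniformly in $n$,

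$$[z^N]B^n=z_*^{-N}N^{-3/2}O(b_1^n),\qquad [z^N]B'B^n=z_*^{-N}N^{-1/2}\big(c_*b_*^n+O(b_1^n/N)\big),\tag{5}$$

where $c_*=(2\pi z_*\Pi''(b_*))^{-1/2}$.

### 2.2 Reduced slabs

A set of tetrahedra in a slice $S$ of a slab is *flat* if they all have the same apex $p$. The link of $p$ in the slab is a 3-ball, so the whole slice is never flat. By (L), the maximal flat caps therefore partition $S$.

An interior simplex of a flat cap $D$ lies only in simplices of the cone $p*D$. Collapsing $D$ together with its cone thus preserves the topology and all mixed simplices.

Collapsing all maximal flat caps in both slices gives a *reduced slab* $K$, with slices $K_\pm$ and $k(K)$ mixed simplices. It has no nontrivial flat caps. It is simplicial, except that a slice may be the *double tetrahedron* $S_2$, made of two tetrahedra with a common boundary.

Conversely, substitute arbitrary caps into $K$, not both trivial in a slice $S_2$. By (L), any larger flat cap would be a union of substituted caps and would descend to $K$. So the substituted caps are exactly the maximal flat ones, and the decomposition is unique.

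We need two further facts. A *wall* is a triangle of a slice whose two tetrahedra have different apexes.

**(W1)** A slice has at most $k(K)$ walls. Indeed, each wall lies in a mixed simplex, and a mixed simplex has only one spatial triangle.

**(W2)** If all four triangles of a neck $\sigma$ are joined to a vertex $p$ of the other slice, then one of the caps of $\sigma$ is flat.

To prove (W2), note that the boundary of the link of $p$ contains all neighbours of $p$ in its own slice. The sphere $\partial\sigma$ lies in the interior of this link and bounds a ball there. All vertices of that ball belong to $S$, so it is a cap of $S$ with apex $p$.

### 2.3 Spheres close to stacked

For a 3-sphere with $N_0$ vertices and $E$ edges, put

$$g(S)=E-4N_0+10=|S|-3N_0+10,\qquad g(S_2)=0.$$

This number is additive under cutting along necks. Walkup's theorem [16] says that $g\ge0$, with equality exactly for stacked spheres, those obtained from $\partial\Delta^4$ by repeatedly inserting a vertex into a tetrahedron.

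Suppose that some set $W$ of vertices is marked. A *string* is a maximal path or cycle of at least three unmarked vertices, each of whose links is a bipyramid over the same 3-cycle $\partial\tau$. Its vertices other than the endpoints are *beads*.

**Lemma 1.** *Suppose that every unmarked vertex of $S$ has degree at least 5, and that every neck contains at most one unmarked vertex. Then all but $C(g(S)+|W|)$ vertices are beads, where $C$ is an absolute constant.*

*Proof. Step 1: non-stacked links.* For a 2-sphere $\Lambda$ with $d$ vertices, let $c(A)$ be the number of components induced by a vertex set $A$. Put

$$\delta(\Lambda)=\frac{d-8}{20}-\frac1{d+1}\sum_A\frac{c(A)-1}{\binom d{|A|}}.$$

Burton, Datta, Singh and Spreer proved that $\delta\ge0$, with equality exactly when $\Lambda$ is stacked [17, Thm 1.1].

Following the averaging idea of [18], add the vertices of $S$ in uniformly random order. Adding $x$ changes the number of components by at least $1-c(A_x)$, where $A_x$ is the set of earlier vertices in its link. The changes sum to 1. The size of $A_x$ is uniform, and $A_x$ is uniform given its size. Taking expectations gives

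$$\sum_x\delta(\operatorname{lk}x)\le\frac{2E-8N_0}{20}+1=\frac g{10}.$$

There are finitely many 2-spheres with at most 8 vertices. So in any 3-sphere, only $O(g)$ vertices of degree at most 8 have a non-stacked link.

*Step 2: splitting.* Suppose that the link of an unmarked vertex $x$ contains a 3-cycle $\partial\tau$, where $\tau$ is not a triangle of $S$. The cycle cuts the link into discs $\Lambda'$ and $\Lambda''$. Replace the star of $x$ by

$$x'*(\Lambda'\cup\tau)\ \cup\ x''*(\Lambda''\cup\tau),$$

a move also used in [19]. Mark $x'$, $x''$ and the vertices of $\tau$. The result is a simplicial sphere with one more vertex and three more edges, so $g$ drops by one.

The links of the remaining unmarked vertices are unchanged, up to renaming $x$. Whether a set containing two given vertices is a neck can be read off from their two links. Hence the hypotheses persist.

After at most $g$ moves we reach a sphere $S_1$, with marked set $W_1$, in which no move is possible. It has

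$$r:=g(S_1)+|W_1|\le5g+|W|.$$

A stacked 2-sphere with at least 5 vertices has a separating 3-cycle. So every unmarked vertex of $S_1$ with stacked link lies in a neck. Beads of $S_1$ are beads of $S$, and it suffices to show that $S_1$ has $O(r)$ other vertices.

*Step 3: the tree of pieces.* Cut $S_1$ along all necks and close each hole with a tetrahedron. This gives a tree of spheres without necks, and the pieces containing a given vertex form a subtree. A piece with $g=0$ is $\partial\Delta^4$.

A leaf either has $g\ge1$ or contains a vertex of degree 4 in $S_1$, which must be marked. So there are at most $r$ leaves. Call a piece *plain* if it has $g=0$ and exactly two necks. The other pieces have at most $6r$ incidences with necks, and the plain pieces form at most $3r$ paths.

In any piece $Q$, all degrees are at least 4 and $\sum_x(\deg_Qx-8)=2g(Q)-20$. If $\ell(Q)$ vertices have degree at most 8 in $Q$, it follows that

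$$N_0(Q)\le2g(Q)+5\ell(Q).$$

A vertex counted by $\ell(Q)$ either lies in a neck of $Q$ or belongs to $Q$ alone. In the second case it is marked or has a non-stacked link in $S_1$. By Step 1, the non-plain pieces contain $O(r)$ vertices in total.

*Step 4: the paths.* Root the tree at a non-plain piece. Along a path of plain pieces the necks are $\sigma_0,\sigma_1,\dots$, with $\sigma_j\setminus\sigma_{j-1}=\{x_j\}$. Every vertex not yet counted is one of the $x_j$.

Suppose that $x_{j-1},x_j,x_{j+1},x_{j+2}$ are unmarked. No neck contains two of them, so $\sigma_l=\tau\cup\{x_l\}$ for these four indices, with one fixed $\tau$. Each of $x_{j-1},x_j,x_{j+1}$ then lies in exactly two pieces, and its link is a bipyramid over $\partial\tau$. Thus $x_j$ is a bead. This fails for at most three indices per path and four per marked vertex. ∎

For a prime cap $P$, let $g(P)$ be the value of $g$ on the sphere obtained by closing $P$ with a tetrahedron. For a reduced slab put $g(K)=g(K_-)+g(K_+)$.

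**Lemma 2.** *Assume (H). For each $0<\xi<1$ there is a constant $C$ such that*

$$\sum_{g(P)=g}\xi^{|P|}\le C^g\quad(g\ge1),\qquad \sum_{g(K)=g,\ k(K)=k}\xi^{|K_-|+|K_+|}\le C^{g+k}.$$

*Proof.* For a prime cap, mark the four boundary vertices. The closed sphere has no necks, and for $g\ge1$ it has no vertex of degree 4. So Lemma 1 applies.

In each simplicial slice of a reduced slab, mark the vertices of the walls. There are at most $3k$ of them by (W1). An unmarked vertex has a flat star. It cannot have degree 4, since its star would be a nontrivial flat cap. If a neck contained two unmarked vertices, all four of its triangles would be joined to their common apex. By (W2) the slab would not be reduced. So Lemma 1 applies again.

If a string closes into a cycle, the sphere is the join of that cycle with $\partial\tau$. This is impossible in the first case, because the marked tetrahedron would meet the cycle. It is impossible in the second, because the slice would be flat.

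Thus every string is a path with non-adjacent endpoints. The vertices of its $\tau$ have degree at least 6, so edges of different strings lie in different tetrahedra. Replace each string by a single edge. This undoes repeated subdivisions of that edge, also in the slab, since a string has a single apex. It preserves $g$ and $k$.

The result has $O(g)$ simplices in the first case and $O(g+k)$ in the second. By (H) and [10], there are exponentially many possibilities for it. (A slice $S_2$ is first made simplicial by inserting one vertex.) The original is recovered by specifying a number of beads on each edge. Each bead adds three tetrahedra, so summing over these numbers costs at most $(1-\xi^3)^{-1}$ per edge. ∎

## 3. Transfer matrix

### 3.1 Exact decomposition

For a slice $S$ of a reduced slab, put $\chi_S(b)=|S|\,b^{|S|-1}y^{N_0(S)}$.

**Theorem 1.** *As formal power series,*

$$\sum_{N_1,\dots,N_T}Z_T(N_1,\dots,N_T)\prod_tz_t^{N_t}=\sum_{K^1,\dots,K^T}\ \prod_t\frac{w^{k(K^t)}}{|\mathrm{Aut}\,K^t|}\,G_{K_+^{t-1},K_-^t}(z_t),\tag{6}$$

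*where the $K^t$ are reduced slabs and, with $B=B(z)$,*

$$G_{SS'}(z)=L_{SS'}(B)+24y^{-4}B'\,\chi_S(B)\chi_{S'}(B)-48y^4(B^2+z^2)\,\mathbf 1_{S=S'=S_2}.\tag{7}$$

*Each $L_{SS'}(b)$ is a polynomial in $b$ and $y$ with non-negative coefficients.*

*Proof.* A *gluing* of $S$ to $S'$ is a substitution of caps into each, together with an isomorphism between the two resulting simplicial spheres. It yields one sphere $R$ with two partitions $\mathcal P,\mathcal P'$ into caps. Let $G_{SS'}$ be the sum of $z^{|R|}y^{N_0(R)}$ over all gluings.

By Section 2.2, the histories with given reduced slabs are the orbits of $\prod_t\mathrm{Aut}\,K^t$ on sequences of gluings. The stabilizers are their automorphism groups. This proves (6).

Call a gluing *split* if $D\cup D'=R$ for some $D\in\mathcal P$ and $D'\in\mathcal P'$. To construct a split gluing with such a pair chosen, proceed as follows.

- Choose the tetrahedra of $S$ and $S'$ that become $D$ and $D'$, and substitute freely into all the others. This gives $\chi_S(B)\chi_{S'}(B)$.
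- The complement of $D'$ is a cap inside $D$. Collapsing it turns $D$ into a cap with one distinguished tetrahedron, whose vertices are labelled. This gives $24B'$.
- The four vertices of that tetrahedron have been counted twice. This gives $y^{-4}$.

Suppose that $(D_1,D_1')$ is a second covering pair. Then $D_1\ne D$ and $D_1'\ne D'$, since either member of a pair determines the other. As sets of tetrahedra,

$$D_1\subset R\setminus D\subset D'\subset R\setminus D_1'\subset D_1.$$

So $S=S'=S_2$ and the two partitions coincide. These gluings have weight $48y^4B^2$ and were counted twice. We must also remove the non-simplicial case $R=S_2$, of weight $48y^4z^2$. This accounts for the last term of (7).

In an unsplit gluing, (L) shows that any two members of $\mathcal P\cup\mathcal P'$ are nested or have disjoint interiors. Collapse the minimal members to obtain a sphere $R_0$, which refines both $S$ and $S'$. Arbitrary caps may be substituted back. Since $|R_0|\le|S|+|S'|$, the unsplit gluings contribute $L_{SS'}(B)$, where

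$$L_{SS'}(b)=\sum b^{|R_0|}y^{N_0(R_0)}$$

is a finite sum over collapsed gluings. ∎

The second term of (7) has rank one, and it is the only term containing $B'$. To control the rest, put

$$\hat G_{SS'}(b)=L_{SS'}(b)+\chi_S(b)\chi_{S'}(b).$$

Let $\hat Z_T(b)$ be the right side of (6) with every $G$ replaced by $\hat G(b)$, and let $\rho_T(y,w)$ be its radius of convergence.

For fixed $0<z<z_*$, the ratio $G_{SS'}(z)/\hat G_{SS'}(B(z))$ lies between two positive constants. For $z>z_*$ the series $G$ diverges. Hence, for polymeric $y$,

$$z_c=\phi\big(\min(\rho_T,b_*)\big).\tag{8}$$

We define

$$\mathcal A_T=\{(y,w):\ y\text{ is polymeric and }\rho_T>b_*\}.$$

### 3.2 Effective transfer matrix in phase A

**Theorem 2.** *(a) For $(y,w)\in\mathcal A_T$,*

$$Z_T(N_1,\dots,N_T)\,z^{\sum_tN_t}=(1+\varepsilon)\prod_t\langle N_t|M|N_{t+1}\rangle,\qquad |\varepsilon|\le\prod_t\Big(1+\frac C{N_t}\Big)-1,$$

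*where*

$$\langle N|M|N'\rangle=a\,(NN')^{-1/4}\,(z/z_*)^{(N+N')/2}.\tag{9}$$

*The constant $a$ does not depend on $T$:*

$$a=24y^{-4}c_*\sum_K\frac{w^{k(K)}}{|\mathrm{Aut}\,K|}\,\chi_{K_-}(b_*)\,\chi_{K_+}(b_*).$$

*(b) Assume (H). There are $\bar y<\infty$ and $\bar w>0$ such that the region $y>\bar y$, $w<\bar w$ lies in $\mathcal A_T$ for every $T\ge2$. In this region $C$ can be chosen independently of $T$.*

*Proof.* (a) Choose $b_*<b_1<\rho_T$. By (5) and (7), uniformly in $S$ and $S'$,

$$[z^N]G_{SS'}=z_*^{-N}N^{-1/2}\Big(24y^{-4}c_*\,\chi_S(b_*)\chi_{S'}(b_*)+O\big(\hat G_{SS'}(b_1)/N\big)\Big).\tag{10}$$

Insert this into (6) and expand the product. In the leading term the sums over reduced slabs decouple and give $a^T$. Every other term is bounded by a constant times $\hat Z_T(b_1)<\infty$, with one factor $1/N_t$ for each error inserted.

(b) Put $q=y^{-1/3}$ and $b=q\beta$. A prime cap has $|P|=3i(P)+g(P)+1$, and only one prime cap has $g=0$. So

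$$\Pi(q\beta)=q\Big(\beta^4+\sum_{g\ge1}q^g\,\Pi_g(\beta)\Big),\qquad \Pi_g(\beta)=\sum_{g(P)=g}\beta^{|P|}.\tag{11}$$

By Lemma 2, this converges for $|\beta|\le0.9$ and small $q$. Hence large $y$ are polymeric, with $b_*\le4^{-1/3}q$. Take $b_1=3q/4$.

We now bound $L_{SS'}(b_1)$. The sphere $R_0$ refines both slices, so $|R_0|\ge\max(|S|,|S'|)$ and $g(R_0)\ge\max(g(S),g(S'))$. Each term of $L_{SS'}(b_1)$ is therefore at most

$$y^{10/3}\,(3/4)^{(|S|+|S'|)/2}\,q^{(g(S)+g(S'))/2}.$$

To count the terms, collapse the maximal members of $\mathcal P\cup\mathcal P'$. This shows that a term is determined by three choices:

- a family of nontrivial caps of $S$ with disjoint interiors;
- such a family in $S'$;
- one of at most $24|S|$ isomorphisms between the collapsed spheres.

Let $S$ bound a reduced slab with $k$ mixed simplices. Every nontrivial cap has a wall in its interior, so by (W1) a family has at most $k$ members. There are at most $|S|$ necks, and hence at most $4|S|$ caps. For any $0<\theta<1$, the number of families is at most

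$$\sum_{j\le k}\binom{4|S|}j\le\theta^{-k}(1+\theta)^{4|S|}.$$

Choose $\theta$ with $(1+\theta)^4\sqrt{3/4}<0.9$. Since $\chi_S(b_1)=y^{10/3}b_1^{-1}|S|(3/4)^{|S|}q^{g(S)}$, we obtain

$$\hat G_{SS'}(b_1)\le C(y)\,h(S)h(S'),\qquad h(S)=\theta^{-k}(0.9)^{|S|}q^{g(S)/2}.\tag{12}$$

By Lemma 2,

$$H:=\sum_Kw^{k(K)}h(K_-)h(K_+)\le\sum_{k,g}(Cw\theta^{-2})^k(Cq^{1/2})^g,$$

which is finite for small $w$ and $q$. Thus $\hat Z_T(b_1)\le(C(y)H)^T$ for every $T$.

Finally, bound the errors in (10) by (12). The sums over slabs then decouple in every term of the expansion. An error at slice $t$ affects only the two adjacent sums, which are at most a constant times $H$. So $C$ is independent of $T$. ∎

The theorem has several consequences in the region of part (b).

**The microscopic matrix becomes rank one.** Take the block of the full transfer matrix between volumes $N$ and $N'$, in an orthonormal basis and at $z=1$. Let its singular values be $\lambda_1\ge\lambda_2\ge\cdots$. Then $Z_2(N,N')=\sum_i\lambda_i^2$ and $Z_4(N,N',N,N')=\sum_i\lambda_i^4$, so

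$$\frac{\lambda_1^2}{\sum_i\lambda_i^2}\ge\frac{Z_4(N,N',N,N')}{Z_2(N,N')^2}=1-O\Big(\frac1N+\frac1{N'}\Big).$$

This is a precise form of the assumption in [1] that each volume sector acts as a single state.

**The volume profile is explicit.** There is no kinetic term, and the potential is logarithmic. At fixed $T$ and total volume $s\to\infty$, the fractions $N_t/s$ converge to the Dirichlet distribution with all parameters $1/2$.

**The critical coupling can be computed.** By (8), $z_c=z_*(y)$, and by (11), $z_*/q$ is analytic in $q$ near zero.

Nevo and Novinsky showed that the 3-spheres with $g=1$ and no necks are the joins of a 3-cycle with an $n$-cycle, $n\ge3$ [20]. Such a join has $3n$ tetrahedra. It has $12n$ automorphisms for $n\ge4$, and 72 for $n=3$. Hence

$$\Pi_1=3\beta^8+6\sum_{n\ge4}\beta^{3n-1}.$$

At $\beta_0=4^{-1/3}$ this equals $5/(64\beta_0)$. Maximizing $\phi$ gives $z_*/q=\tfrac34\beta_0-q\,\Pi_1(\beta_0)+O(q^2)$, that is,

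$$\kappa_4^c+\Delta=\frac{\kappa_0}6+\frac16\log\frac{256}{27}+\frac{5\cdot4^{2/3}}{96}\,q+O(q^2),\qquad q=e^{-(\kappa_0+6\Delta)/3}.\tag{13}$$

On this surface $w\le e^{-\kappa_0/6}$. So Theorem 2(b) applies whenever $\kappa_0$ and $\kappa_0+6\Delta$ are both large.

The polymeric property also gives, under (H), the susceptibility exponent $1/2$ for three-dimensional Euclidean triangulations at large vertex coupling. Branched-polymer behaviour there has long been expected; see [21].

We can compare with the data of [3] at $(\kappa_0,\Delta)=(5.0,0.4)$, although we have not shown that this point lies in $\mathcal A_2$.

- The truncated formula (13) gives $\kappa_4^c+\Delta=1.219$. The value used in [3], where this combination is called $K_4$, is $1.22$.
- At fixed $s=N+N'$, formula (9) is proportional to $\exp\big((N-N')^2/4s^2+\cdots\big)$. This has the "anti-Gaussian" shape reported in [3]. At $s=5000$, in their units, the denominator is $1.0\times10^8$. Their fit with $\mu=0.022$ corresponds to $0.9\times10^8$.
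- They fit the growth of this denominator by $s^{3/2}$. If the point lies in $\mathcal A_2$, that power cannot be the asymptotic one.

### 3.3 Effective action outside phase A

The method of [1] measures $\Gamma$ at period 2. At fixed $s=N_1+N_2$, the form (2) gives $N_1-N_2$ the variance $\Gamma s/4$. We therefore define, without assuming (2),

$$\Gamma(s)=\frac4s\big\langle(N_1-N_2)^2\big\rangle_s.$$

In $\mathcal A_2$, the Dirichlet law gives $\Gamma(s)\sim2s$. This proves that $1/\Gamma=0$ there, as the preliminary measurements of [1] suggested for phase A.

When $0<z_c<z_*$, let $m$ and $V$ be the mean and variance of the size of a cap:

$$m=\frac{zB'}B,\qquad V=z\frac{dm}{dz},\qquad\text{at }z=z_c.$$

**Theorem 3.** *Let $T=2$ and $0<z_c<z_*$. Along every sequence of volumes with $Z_2(s)^{1/s}\to1/z_c$,*

$$\liminf\Gamma(s)\ge 4V/m.$$

Such sequences always exist. If the free energy has a thermodynamic limit, every sequence $s\to\infty$ qualifies.

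*Proof.* Call a cap a *bubble* if it is flat for both adjacent slabs. As in Section 2.2, the maximal bubbles partition each slice. Collapsing them gives a *core*, with $n_t$ tetrahedra in slice $t$. Arbitrary caps may be substituted back, not both trivial if $n_t=2$.

Let $c_n$ be the total weight of the cores with $n=n_1+n_2$. For fixed $z<z_*$, the partition function is comparable to $\sum_nc_nB(z)^n$. So $\sum_nc_nb^n$ has radius of convergence $B(z_c)$, and

$$\sum_{n\le s}c_nB(z_c)^n\le e^{o(s)},\qquad Z_2(s)z_c^s=e^{o(s)}.\tag{14}$$

Let $X_1,X_2,\dots$ be independent, with generating function $B(z_cx)/B(z_c)$. They have exponential moments because $z_c<z_*$. A core contributes to $Z_2(s)z_c^s$ its weight, times $B(z_c)^n$, times the probability that $X_1,\dots,X_n$ are admissible sizes with sum $s$.

By (14), an event that is exponentially unlikely for the $X_j$, uniformly in the core, is negligible at fixed $s$. Apply Chernoff bounds to the $X_j$ and to truncations of $X_j^2$. For each $\eta>0$, with probability tending to one,

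$$\Big|\frac ns-\frac1m\Big|<\eta,\qquad\max_jX_j<\eta s,\qquad\hat V:=\frac1n\sum_jX_j^2-\frac{s^2}{n^2}>V-\eta.$$

If some $n_t=2$, then $(N_1-N_2)^2\ge s^2/4$ for small $\eta$, which is more than we need.

Otherwise, condition on the core and on the unordered list of bubble sizes. The sizes are then assigned by a uniformly random permutation, so

$$\big\langle(N_1-N_2)^2\big\rangle=(n_1-n_2)^2\frac{s^2}{n^2}+\frac{4n_1n_2}{n-1}\hat V\ \ge\ n\hat V.$$

The last step uses $\hat V\le(n-1)s^2/n^2$. Divide by $s$ and let $\eta\to0$. ∎

We finally consider the boundary of $\mathcal A_T$. Suppose that the line $y=y_0$ meets $\mathcal A_T$, and let $w_0$ be the supremum of $w$ on the intersection. It is finite, because product triangulations over stacked spheres give $z_c\le y^{-1/3}w^{-2}$.

Call $(y_0,w_0)$ *regular* if $z_c(y_0,w)>0$ for some $w>w_0$. This says that the free energy per spatial tetrahedron is still finite beyond the boundary.

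**Theorem 4.** *Near a regular boundary point, let $\epsilon>0$ be the distance from $\mathcal A_T$ in the coordinates $(\log y,\log w)$. Then, up to constant factors,*

$$\log(z_*/z_c)\asymp\epsilon^2,\qquad m\asymp\epsilon^{-1},\qquad V/m\asymp\epsilon^{-2}.\tag{15}$$

*The free energy $f=-\log z_c$ is differentiable at the boundary point but not analytic, so there is a transition with no latent heat. For $T=2$, $\liminf\Gamma(s)\ge c\,\epsilon^{-2}$ with $c>0$, in the sense of Theorem 3.*

*Proof.* The series $\hat Z_T$ has non-negative coefficients. By Hölder's inequality, $\log\rho_T$ is concave in $(\log y,\log w)$.

In each term the power of $y$ is at most four times the power of $b$. Together with regularity and (8), this gives $\rho_T>0$ in a neighbourhood of the point. If $\rho_T$ were infinite somewhere in this neighbourhood, concavity would make it infinite throughout, contradicting the choice of $w_0$.

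Hence $F=\log(b_*/\rho_T)$ is locally Lipschitz and convex in $\log w$, and locally $\mathcal A_T=\{F<0\}$. The Lipschitz bound gives $F\le C\epsilon$.

Fix $w_1$ slightly below $w_0$. Then $F(y,w_1)\le-c<0$ for $y$ near $y_0$. By convexity, a point with $F\ge0$ reaches the closure of $\mathcal A_T$ on lowering $\log w$ by at most $CF$. Thus $b_*-\rho_T\asymp\epsilon$.

By (8) and (4), at $b=\rho_T$,

$$z_c=\phi(b),\qquad m=\frac{\phi(b)}{b\,\phi'(b)},\qquad\frac Vm=b\,\frac{dm}{db}.$$

Since $\phi'(b_*)=0$ and $\phi''(b_*)<0$, this gives (15).

The function $f+\log z_*$ vanishes on $\mathcal A_T$ and is of order $\epsilon^2$ outside. As $z_*$ is analytic, $f$ is differentiable but not analytic at the point. Since $f$ is convex, its subgradients converge there from every direction. These are the limiting densities $N_0/s$ and $k/s$. The last claim follows from Theorem 3. ∎

The distance $\epsilon$ may equally be measured in the $(\kappa_0,\Delta)$ plane. On the critical surface $\Delta=\log w+f/2$ and $\kappa_0=\log y-6\Delta$. Since $f$ is locally Lipschitz and non-decreasing in $w$, this change of coordinates is locally bi-Lipschitz.

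*A heuristic consequence.* The following argument is not a proof. On average, the bubbles multiply the volume profile of the core by $m$. Suppose that this persists for long periods. Suppose also that the core is a de Sitter universe whose width parameter $\omega_{\rm core}$ and long-distance coupling $\Gamma_{\rm core}$ have finite, nonzero limits at the boundary. Matching the widths $\omega s^{1/4}$ and the kinetic terms then gives

$$\omega=m^{-1/4}\omega_{\rm core}\asymp\epsilon^{1/4},\qquad\Gamma_{\rm long}=m\,\Gamma_{\rm core}\asymp\epsilon^{-1}.$$

The ratio of these exponents is 4. The finite-size exponents of $\Gamma$ and $1/\omega$ measured at the A–C transition are $1.00\pm0.02$ and $0.23\pm0.02$ [6, 7], consistent with this ratio. On this reading, the divergence of $\Gamma$ comes from volume stored in bubbles, and the period-2 value of $\Gamma$ diverges faster than the long-distance value.

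## 4. Conclusions

In an open region of couplings, and under the bound that defines the model, the effective transfer matrix of four-dimensional CDT follows from the microscopic sum. Its form is (9), its error is controlled for every period, and the critical surface is (13). At regular boundary points the inverse of the period-2 coupling $\Gamma$ tends to zero, and the densities of vertices and mixed simplices do not jump.

We have not derived the minisuperspace action (2) inside the de Sitter phase, where Theorem 3 gives only a bound. Nor have we proved that regular boundary points exist, or that they form the A–C line seen in simulations.

If they do form that line, the first-order signals of [5] cannot correspond to a nonzero latent heat in the infinite-volume limit at fixed period. Simulations can test the identification directly: the mean size of a maximal bubble should diverge as the inverse distance to the A–C line.
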